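# A short proof of non-uniform dependence for equations of Whitham type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnesen proved that the flow map of $u_t+uu_x+Lu_x=0$ is not uniformly continuous in $H^s$, on the torus for general Fourier multipliers $L$, and on the line when the dispersion is weaker than that of KdV. We prove this by testing the equation against one function. The proof uses no approximate solutions, energy estimates, conservation laws or well-posedness theory. It treats all $s>0$ at once and applies to every ball of $H^s$.

## 1. Introduction

Let $X=\mathbb R$ or $X=\mathbb T=\mathbb R/2\pi\mathbb Z$. We consider real solutions of
$$u_t+uu_x+Lu_x=0,\qquad L=m(D),\tag{1}$$
where the symbol $m$ is real, even, measurable and locally bounded. Put $p(\xi)=\xi m(\xi)$, so that $L\partial_x=ip(D)$.

### Known results

Koch and Tzvetkov [5] proved that the Benjamin–Ono flow is not uniformly continuous in $H^s(\mathbb R)$ for $s>0$; see also [9]. Their mechanism is that a small long wave shifts the phase of a short wave. Molinet [7] treated the periodic fractional KdV equations using Galilean invariance. For general symbols the result is due to Arnesen.

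**Theorem A** ([1, Theorems 1.1 and 1.2]). *The flow map of (1) is not uniformly continuous from any bounded set of $H^s(X)$ to $C([0,T);H^s(X))$ in the following cases.*

1. *$X=\mathbb T$, and $m$ is continuous and polynomially bounded for large $|\xi|$. Either $s>3/2$, or $0<s\le 3/2$ and the flow map exists.*
2. *$X=\mathbb R$, and for some $0\le\gamma<2$,*
$$|m(\xi+y)-m(\xi)|\le C|y||\xi|^{\gamma-1}\quad\text{for large }|\xi|\text{ and small }|y|.\tag{2}$$
*Either $s>3/2$, or the problem is locally well-posed in $H^s$ and there is $r\in(1/2,2)$ with $0<s<r/2$ and $|m(\xi)|\gtrsim|\xi|^r$ for large $|\xi|$.*

The words "any bounded set" cannot include, say, finite sets. The proof in [1] concerns balls about the origin. We prove the assertion for every set with nonempty interior.

Later, Said [8] gave a geometric proof for $p(\xi)=\xi|\xi|^{\alpha-1}$ with $\alpha<2$ and $s>5/2$. It extends to water waves, but does not reach the range of dispersion or regularity in Theorem A. Non-uniform continuity near every datum is known for the Euler equations [3, 2] and the Euler–Poincaré equations [6]. I know of no proof of Theorem A in its full generality other than that of [1].

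### The result

We write $\langle f,g\rangle=\int_X f\bar g$, with normalized measure on $\mathbb T$, and $\|f\|_{H^s}=\|(1+D^2)^{s/2}f\|_2$. The *spectrum* of a function is the support of its Fourier transform. Data and solutions are real, while test functions may be complex.

A *solution* is a function $u\in C([0,T];H^s)$ such that
$$\frac{d}{dt}\langle u,\psi\rangle=\langle u,L\psi'\rangle+\tfrac12\langle u^2,\psi'\rangle\tag{3}$$
for every $\psi\in L^2$ with compact spectrum. A *solution map* on $B\subset H^s$ is any map $S:B\to C([0,T];H^s)$ that assigns to each $u_0\in B$ a solution with $u(0)=u_0$. Uniqueness is not assumed.

On the torus we need nothing more about $m$. On the line we assume:

**(H)** There are numbers $1\le A_n=o(n^2)$ such that $|p(n+y)-p(n)|\le A_ny$ for $0\le y\le1$ and all large integers $n$.

**Theorem 1.** *Let $s>0$ and $T>0$, and assume (H) if $X=\mathbb R$. Then no solution map on an open ball of $H^s(X)$ is uniformly continuous.*

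**Theorem 1 contains Theorem A.** In (2) we may increase $\gamma$ so that $1\le\gamma<2$. Then $p$ is locally Lipschitz for large $\xi$, with $p'(\xi)=O(\xi^\gamma)$, and (H) follows. In both cases of Theorem A the symbol grows at most polynomially. Hence the solutions given by the flow satisfy $u_t=-\frac12(u^2)_x-Lu_x$ in $C([0,T);H^{-k})$ for some $k$, and pairing with $\psi$ gives (3). Now apply Theorem 1 on $[0,T/2]$.

### What is new

The main contribution is the proof. The argument of [1], which follows [5], constructs approximate solutions and shows that they stay close to true ones in $H^s$. It needs commutator estimates, lifespan bounds, $L^2$ stability, higher Sobolev bounds and interpolation. On the line it also needs an auxiliary low-frequency solution, an approximate scaling law and a six-term residual estimate. Each domain then needs a further argument for $s\le3/2$.

We keep the mechanism of [5], but none of these steps. A lower bound for an $H^s$ distance needs only one coefficient $\langle u,\psi\rangle$, and (3) already gives the derivative of that coefficient. As in [7], we separate the solutions at times tending to zero. On such short intervals the transport velocity stays close to its initial value in $L^2$, and this is all that is needed.

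The statement also improves on Theorem A in three ways.

- On the line, the lower bound on $m$ and the restriction $s<r/2$ disappear.
- The ball has arbitrary centre and radius, and the map may be any selection of weak solutions.
- Condition (H) allows symbols such as $\xi^2/\log(2+|\xi|)$. Its $o(n^2)$ cannot be replaced by $O(n^2)$, because the KdV flow on the line is locally Lipschitz [4].

Sections 2–4 contain the complete proof, which uses no result from the references. Section 5 is a complement on fixed times.

## 2. The evolution of one coefficient

**Lemma 2.** *Let $u$ be a solution with $\|u(t)\|_{H^s}\le M$ on $[0,T]$, and put $M_1=3^sM$.*

*(a) As $t\to0$, $\|u(t)-u(0)\|_2\to0$ uniformly over all such $u$.*

*(b) Let $n\ge 1$, let $\psi\in L^2$ have spectrum in $[n,2n]$, and let $b\in L^2$ and $\nu\in\mathbb R$. Then $a(t)=n^se^{i\nu t}\langle u(t),\psi\rangle$ satisfies*
$$|a'(t)|\le M_1\|(L+b)\psi'-i\nu\psi\|_2+M_1\big(\|u(t)-b\|_2+M_1n^{-s}\big)\|\psi'\|_\infty .\tag{4}$$

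*Proof.* (a) Suppose that $\|\psi\|_2=1$ and that $\psi$ has spectrum in $[-N,N]$. Then $\|L\psi'\|_2$ and $\|\psi'\|_\infty$ are bounded in terms of $N$ and $m$, so the right side of (3) is bounded by a constant $C_{N,M}$. By duality, the part of $u(t)-u(0)$ with frequencies in $[-N,N]$ has $L^2$ norm at most $C_{N,M}t$. The remaining part has norm at most $2MN^{-s}$. Take $N$ large and then $t$ small.

(b) Let $U$ be the part of $u$ with frequencies $|\xi|>n/3$, so that $\|U\|_2\le M_1n^{-s}$. Both $u-U$ and $(u-U)^2$ have spectrum in $[-2n/3,2n/3]$, which is disjoint from that of $\psi$. Since
$$\tfrac12u^2=\tfrac12(u-U)^2+U\big(u-\tfrac12U\big),$$
equation (3) gives the exact identity
$$a'(t)=n^se^{i\nu t}\Big\langle U,\ L\psi'+\big(u-\tfrac12U\big)\psi'-i\nu\psi\Big\rangle .$$
Write $u-\frac12U=b+(u-b-\frac12U)$ and apply the Cauchy–Schwarz inequality. ∎

## 3. A short wave and a long wave

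Let $f$ be the centre of the ball. In view of (4), we want an approximate eigenfunction $\psi$ of $(L+f)\partial_x$, with eigenvalue $i\mu$. We also want a small perturbation $\ell$ of $f$ that shifts $\mu$ by a large amount $\Omega$. On the torus with $f=0$, the following choice is exact:
$$\psi=e^{inx},\qquad \mu=p(n),\qquad \ell=\eta\ \text{(a small constant)},\qquad \Omega=\eta n.$$
The next lemma gives a substitute in general. From now on, $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ with $f$ and $\eta$ fixed.

**Lemma 3.** *Let $f\in L^2(X)$ be real and let $\eta>0$. Assume (H) if $X=\mathbb R$. For every large integer $n$ there are a function $\psi$, a real function $\ell$, and real numbers $\mu,\Omega$, with $\Omega\to+\infty$, such that:*

*(i) $\psi$ has spectrum in $[n,2n]$, $\|\psi\|_2=1$ and $\|\psi'\|_\infty=O(\Omega)$;*

*(ii) $\ell$ has spectrum in $[-1,1]$ and $\|\ell\|_{H^s}\le\eta$;*

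*(iii) $\|(L+f)\psi'-i\mu\psi\|_2+\|\ell\psi'-i\Omega\psi\|_2\le\eta\Omega+O(1)$.*

*Proof on the line.* Fix a Schwartz function $\varphi$ with spectrum in $[0,1]$ and $\|\varphi\|_2=1$. Let $g(z)=\sin(\delta z)/(\delta z)$, which has spectrum $[-\delta,\delta]$ and satisfies $|g|\le1$. By dominated convergence we can fix $\delta\in(0,1)$ with $\|(g-1)\varphi\|_2\le\eta$. Put $\varepsilon=\eta/\|g\|_{H^s}$.

For $0<c\le1$ and $x_0\in\mathbb R$, write $z=c^2(x-x_0)$ and set
$$\psi=c\,\varphi(z)e^{inx},\qquad \ell=\varepsilon c\,g(z),\qquad \mu=p(n),\qquad\Omega=\varepsilon cn.\tag{5}$$
The rescaling $F\mapsto cF(z)$ preserves the $L^2$ norm and multiplies frequencies by $c^2\le1$, so it does not increase the $H^s$ norm. Also
$$\psi'=in\psi+c^3\varphi'(z)e^{inx}.$$
These facts give (i) and (ii). The spectrum of $\psi$ lies in $[n,n+c^2]$, so (H) and the formula for $\psi'$ give
$$\|L\psi'-i\mu\psi\|_2\le A_nc^2,\qquad \|\ell\psi'-i\Omega\psi\|_2\le\eta\Omega+\varepsilon c^3.\tag{6}$$

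Take $c=A_n^{-1/2}$. Then $A_nc^2=1$ and $\Omega=\varepsilon n/\sqrt{A_n}\to\infty$. For each $n$, dominated convergence lets us take $x_0$ so large that $\|f\psi'\|_2\le1$. This proves (iii).

*Proof on the torus.* Take $\ell=\eta$ and $\Omega=\eta n$, so that (ii) holds. By dominated convergence we can fix an integer $K\ge 1$ with
$$\frac1K\sum_{j\in\mathbb Z}\min(|j|,K)\,|\hat f(j)|^2\le\eta^4.\tag{7}$$
Let $P$ be the orthogonal projection onto $V=\operatorname{span}\{e^{ikx}:n\le k<n+K\}$. The operator $\psi\mapsto p(D)\psi+nP(f\psi)$ is Hermitian on $V$, so it has an orthonormal eigenbasis.

The average of the quadratic form $\|(1-P)(f\psi)\|_2^2$ over an orthonormal basis of $V$ does not depend on the basis. For the basis $e^{ikx}$ it equals the left side of (7), because a shift by $j$ moves exactly $\min(|j|,K)$ of the $K$ frequencies out of $[n,n+K)$. Hence some unit eigenvector $\psi$ satisfies $\|(1-P)(f\psi)\|_2\le\eta^2$.

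Let $\mu\in\mathbb R$ be its eigenvalue, and put $q=\psi'-in\psi$. By Cauchy–Schwarz, $\|\psi\|_\infty\le K^{1/2}$ and $\|q\|_\infty\le K^{3/2}$. This gives (i) for $n\ge K$. Finally,
$$(L+f)\psi'-i\mu\psi=in(1-P)(f\psi)+fq,\qquad \ell\psi'-i\Omega\psi=\eta q.$$
Since $n\eta^2=\eta\Omega$, (iii) follows. ∎

## 4. Proof of Theorem 1

Suppose that $S$ is a uniformly continuous solution map on a ball $B$ with centre $f$. Write the radius as $4\cdot3^s\rho$.

Every point of $B$ can be reached from $f$ in a fixed number of steps, each so short that $S$ changes by at most $1$. So all solutions in $S(B)$ are bounded in $H^s$ by one constant $M$. Put $M_1=3^sM$.

Fix $0<\eta<\rho$, take $\psi,\ell,\mu,\Omega$ from Lemma 3, and set
$$h=\rho n^{-s}(\psi+\bar\psi),\qquad u=S(f+h),\qquad v=S(f+\ell+h).$$
Since $\|\psi\|_{H^s}\le(3n)^s$, both data lie in $B$. Their distance is at most $\eta$. Define
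$$a_1(t)=n^se^{i\mu t}\langle u(t),\psi\rangle,\qquad a_2(t)=n^se^{i(\mu+\Omega)t}\langle v(t),\psi\rangle .$$
By (i),
$$\|u(t)-v(t)\|_{H^s}\ge n^s|\langle u(t)-v(t),\psi\rangle|=\big|a_1(t)-e^{-i\Omega t}a_2(t)\big|.\tag{8}$$
We show that $a_1$ and $a_2$ stay close to $\rho$ until the time $t_n=\pi/\Omega$, when $e^{-i\Omega t}=-1$. Note that $t_n\to0$, so $t_n\le T$ for large $n$.

The functions $\bar\psi$ and $\ell$ are orthogonal to $\psi$. Moreover, $n^s|\langle f,\psi\rangle|$ is at most the $H^s$ norm of the part of $f$ with frequencies $\ge n$, which tends to zero. Hence
$$a_1(0)=a_2(0)=\rho+o(1).$$

Apply (4) to the solution $w$ in the two cases
$$(w,b,\nu)=(u,\,f,\,\mu)\qquad\text{and}\qquad(w,b,\nu)=(v,\,f+\ell,\,\mu+\Omega).$$
By (iii), the first term of (4) is at most $M_1\eta\Omega+O(1)$. In both cases $w(0)-b=h$, and $\|h\|_2\to0$. So Lemma 2(a) gives $\|w(t)-b\|_2=o(1)$ uniformly on $[0,t_n]$. By (i), the second term of (4) is then $o(\Omega)$. Integrating over $[0,t_n]$, we obtain
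$$|a_j(t_n)-\rho|\le\pi M_1\eta+o(1),\qquad j=1,2.$$
Now (8) gives
$$\|u(t_n)-v(t_n)\|_{H^s}\ge|a_1(t_n)+a_2(t_n)|\ge2\rho-2\pi M_1\eta-o(1).$$

The numbers $\rho$ and $M_1$ do not depend on $\eta$. So for every small $\eta$, taking $n$ large produces two data in $B$ at distance at most $\eta$ whose solutions are at distance at least $\rho$. This contradicts uniform continuity. ∎

## 5. Complement: separation at fixed times

Theorem A is now proved. The proofs in [1], except on the torus with $s\le3/2$, also give a lower bound proportional to $|\sin t|$ at each fixed small time. Our argument recovers this bound if we add conservation of the $L^2$ norm.

**Proposition 4.** *If $X=\mathbb R$, assume (H) and $s>0$. If $X=\mathbb T$, assume $s>1$. Let $S$ be a bounded solution map on a ball $B$ centred at $0$, whose solutions conserve the $L^2$ norm. Then there are $\rho>0$ and $u_k,v_k\in S(B)$ such that $\|u_k(0)-v_k(0)\|_{H^s}\to0$ and*
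$$\liminf_{k\to\infty}\|u_k(t)-v_k(t)\|_{H^s}\ge2\rho|\sin t|\qquad(0\le t\le T).$$

*Proof.* Repeat Section 4 with $f=0$ and $\Omega=2$. On $\mathbb T$ take $\psi=e^{inx}$, $\mu=p(n)$ and $\ell=2/n$. On $\mathbb R$ use (5) with $c=2/(\varepsilon n)$ and $x_0=0$. The first term of (4) vanishes on $\mathbb T$. On $\mathbb R$ it is at most $2M_1\eta+o(1)$, by (6) and (H).

For the second term, let $(w,b)$ be $(u,0)$ or $(v,\ell)$. Conservation of the $L^2$ norm, and (3) tested against $b$, give
$$\|w(t)-b\|_2^2=\|h\|_2^2-2\langle w(t)-w(0),b\rangle\le\|h\|_2^2+T\big(2M\|Lb'\|_2+M^2\|b'\|_\infty\big).$$
On $\mathbb T$ we have $b'=0$, so the second term of (4) is $O(n^{1-s})=o(1)$. On $\mathbb R$ the right side tends to zero, because $\|b\|_2\le\eta$ and the spectrum of $b$ lies in $[-c^2,c^2]$. Since $\|\psi'\|_\infty=O(1)$ there, the second term is again $o(1)$.

Thus $|a_j(t)-\rho|\le2M_1T\eta+o(1)$ uniformly on $[0,T]$, and (8) gives
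$$\|u(t)-v(t)\|_{H^s}\ge2\rho|\sin t|-4M_1T\eta-o(1).$$
Take a sequence $\eta_k\to0$ and, for each $k$, take $n$ so large that the last term is below $\eta_k$. ∎
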